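\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ld}{\lambda}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}
\title[Opposite geometries of type $A$]{A square root threshold for opposite geometries of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1993 Abels and Abramenko proved that the complex of subspaces of $\F_q^n$ transversal to a complete flag is spherical when $q\ge 2^{n-2}$. We show that, for homology in the defining characteristic $p$, the correct bound is quadratic in $n$. The complex is Cohen--Macaulay over $\F_p$ if $q\ge 4p(n-1)^2$ or $n\le p+1$, and it is not if $q=p^f$ and $n>p^{\lfloor f/2\rfloor}+p^{\lceil f/2\rceil}$. This determines the threshold exactly for prime fields, and up to a factor depending only on $p$ for all finite fields.
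\end{abstract}
\maketitle

\section{Introduction}
Let $X_n(\F_q)$ be the complex of flags in $\F_q^n$ that are transversal to a fixed complete flag. It is the geometry opposite a chamber in the building of type $A_{n-1}$, and it entered group theory through the finiteness properties of $\mathrm{SL}_n(\F_q[t])$. In \cite{AA93}, Abels and Abramenko showed that it is homotopy equivalent to a wedge of $(n-2)$-spheres when $q\ge 2^{n-2}$ (see also \cite[Chapter~II, Theorem~B]{Ab96}). Some hypothesis on $q$ is needed, since $X_4(\F_2)$ is a torus.

Their general position argument was extended to the other classical types by Abramenko \cite{Ab96} and to Phan geometries by Devillers, Gramlich and M\"uhlherr \cite{DGM09}, again with exponential bounds. For arithmetic groups the restriction on $q$ can be avoided by using the hemisphere complexes of Schulz \cite{Sc13}. The opposite geometries themselves have reappeared in the theory of high dimensional expanders, as coset complexes of unipotent groups (cf. \cite{KO19}). With coefficients of characteristic zero, Garland's method can improve on bounds of this kind (cf. \cite{PW22}), but it gives no information on torsion. To our knowledge, no subexponential bound has been obtained with coefficients of characteristic $p$, and the true order of growth has remained open.

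In this article we determine this order of growth. Write $q=p^f$, and let $\nu(q)$ be the largest $n$ for which $X_n(\F_q)$ is Cohen--Macaulay over $\F_p$. We prove (Theorems~\ref{thm:van} and~\ref{thm:nonvan}) that
\begin{equation}\label{eq:main}
\max\Big(p+1,\ \tfrac12\sqrt{q/p}\Big)\ \le\ \nu(q)\ \le\ p^{\lfloor f/2\rfloor}+p^{\lceil f/2\rceil}\ \le\ (p+1)\sqrt{q/p}.
\end{equation}
Thus $\nu(p)=p+1$, and in each characteristic $\nu(q)$ has order $\sqrt q$. The bound of \cite{AA93} gives $\nu(q)\ge\lfloor\log_2q\rfloor+2$. Our upper bound also obstructs the homotopy Cohen--Macaulay property. Our lower bound concerns homology localized at $p$; torsion prime to $p$ is not treated here.

For the lower bound we compute the cohomology of the unitriangular group one row at a time, keeping track of auxiliary coefficient functors. An induction of this general type was used by Putman, Sam and Snowden \cite{PSS20} to prove representation stability. Our coefficients are monomials in twisted symmetric powers, and the main step shows that each new row removes one factor from a monomial. It rests on a comparison of finite and algebraic groups in the tradition of \cite{CPSK77,FFSS99}. For the upper bound we exhibit two polynomial cochains that agree on $\F_q$-points and are coboundaries for different reasons. The identities behind them are forms of Lawrence's volume formula \cite{La91}.

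Section~2 translates the problem into the language of functors and recalls the facts we need. The lower bound is proved in Section~3 and the upper bound in Section~4.

We fix $q=p^f$ and $n\ge2$, and we put $\F=\F_q$ and $r=n-1$. The number of parts of a partition $\ld$ is $\ell(\ld)$. An object $M$ placed in cohomological degree $i$ is written $M[-i]$.

\section{Opposite geometries and polynomial functors}

\subsection{Opposite geometries}
Let $L$ be a field. An $i$-dimensional subspace $E\subset L^n$ is \emph{transversal} if it projects isomorphically onto the first $i$ coordinates. Let $X_n(L)$ be the order complex of the proper nonzero transversal subspaces. It has dimension $n-2$. For transversal $E$ we identify $E$ with $L^i$ by this projection, and $L^n/E$ with the span of the last $n-i$ standard basis vectors.

Under these identifications the link of a simplex is a join of complexes $X_{n'}(L)$. Hence $X_n(L)$ is Cohen--Macaulay over $\F_p$ if and only if
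\begin{equation}\label{eq:CM}
\widetilde H_i(X_{n'}(L);\F_p)=0\quad\text{for all } n'\le n\text{ and } i<n'-2 .
\end{equation}

\subsection{Unitriangular groups}
Let $U\subset\mathrm{GL}_n(\F)$ be the lower unitriangular group. For $1\le i\le r$, let $\pi_i$ be the endomorphism of $U$ that replaces the entries in positions $(a,b)$ with $b\le i<a$ by zero. The $\pi_i$ are commuting idempotents. For $I\subset\{1,\dots,r\}$ let $U_I$ be the image of $\prod_{i\in I}\pi_i$. The transversal flags with set of dimensions $I$ form the $U$-set $U/U_I$. Put
\[
H^d_\circ(U)=\bigcap_{i=1}^r\ker\big(\pi_i^*:H^d(U,\F)\to H^d(U,\F)\big).
\]

\begin{lem}\label{lem:crit}
If $H^d_\circ(U)=0$ for all $d<r$, then $\widetilde H_i(X_n(\F);\F_p)=0$ for all $i<n-2$.
\end{lem}
\begin{proof}
Let $C$ be the augmented chain complex over $\F$, graded so that $C_i=\bigoplus_{|I|=i}\F[U/U_I]$. There is a spectral sequence
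\[
E_1^{i,j}=\bigoplus_{|I|=i}H^j(U_I,\F)\ \Longrightarrow\ \Ext_U^{i+j}(C,\F),
\]
in which $d_1$ is an alternating sum of restrictions. Identify $H^j(U_I,\F)$ with the image of $\prod_{i\in I}\pi_i^*$, and decompose $H^j(U,\F)$ into joint eigenspaces. The eigenspace on which $\pi_i^*=1$ exactly for $i\in Z$ contributes copies of the augmented cochain complex of the simplex with vertex set $Z$. This complex is exact unless $Z$ is empty. Hence $\Ext^d_U(C,\F)=H^d_\circ(U)$.

If $d$ is minimal with $H_d(C)\ne0$, then $\Ext_U^d(C,\F)=\Hom_U(H_d(C),\F)$, which is nonzero because $U$ is a $p$-group. So $d\ge r$. Since $H_d(C)=\widetilde H_{d-1}(X_n(\F);\F)$, the lemma follows.
\end{proof}

\subsection{Adding a row}
Let $\cF_s$ be the category of functors from $\F$-vector spaces of dimension at most $s$ to $\F$-vector spaces. We write $W$ for the variable and $V=W^*$. The group $V$ acts on $W\oplus\F$ by $v\cdot(w,z)=(w,z+v(w))$. For $\Phi\in\cF_{s+1}$ define
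\[
(D\Phi)(W)=C^*\big(V,\Phi(W\oplus\F)\big),
\]
the complex of normalized group cochains. Each term is exact in $\Phi$, so $D$ induces a triangulated functor between the bounded below derived categories. It commutes with the Frobenius twist $\Phi^{(1)}(W)=\Phi(W^{(1)})$, because $V$ and $V^{(1)}$ are naturally isomorphic as groups.

The zero endomorphism of $W$ splits every functor as $\Phi=\Phi(0)\oplus\overline\Phi$. Starting from the constant functor $\Phi_0=\F$ in $\cF_n$, define complexes $\Phi_k$ over $\cF_{n-k}$ by
\[
\Phi_{k+1}=\overline{D\Phi_k}.
\]

\begin{lem}\label{lem:row}
We have $H^d_\circ(U)\cong H^d(\Phi_r(\F))$ for all $d$.
\end{lem}
\begin{proof}
Let $G_k(W)$ be the group of automorphisms $\left(\begin{smallmatrix}1&0\\ \varphi&u\end{smallmatrix}\right)$ of $W\oplus\F^k$, where $\varphi\in\Hom(W,\F^k)$ and $u$ is lower unitriangular. It is a contravariant functor of $W$, and $G_{k+1}(W)=V\ltimes G_k(W\oplus\F)$. The natural quasi-isomorphism $C^*(V\ltimes G,\F)\simeq C^*(V,C^*(G,\F))$ gives $(D^k\F)(W)\simeq C^*(G_k(W),\F)$ by induction. Now $G_r(\F)=U$, and $\pi_{n-k}^*$ is induced by the idempotent of $D^k\F$ that comes from the zero endomorphism of $W$. The common kernel of these idempotents on $D^r\F$ is $\Phi_r$.
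\end{proof}

\subsection{Strict polynomial functors}
From now on $s\le r$. Let $\cP_s$ be the category of polynomial representations of the group scheme $\mathrm{GL}_s$ over $\F$. We regard them as strict polynomial functors of $W$, so that there is an exact forgetful functor $\cP_s\to\cF_s$ compatible with tensor products and twists. We call the polynomial degree the \emph{weight}, and denote the summand of weight $e$ of a complex $Y$ by $Y\wt e$.

Let $\Delta(\ld)$ and $\nabla(\ld)$ be the Weyl and dual Weyl modules; they are zero when $\ell(\ld)>s$. Thus $\nabla(e)=S^e$ and $\nabla(1^e)=\Delta(1^e)=\Lambda^e$. We use the following standard facts. See \cite[II.4, II.A]{Ja03} and \cite{AB88} for (P1) and (P2), and \cite[\S3]{FLS94}, \cite[\S4]{FS97} for (P3).
\begin{enumerate}
\item[(P1)] For nonzero $\Delta(\ld)$, the group $\Ext^i(\Delta(\ld),\nabla(\mu))$ is $\F$ if $i=0$ and $\ld=\mu$, and is zero otherwise. A bounded complex $Y$ of finite dimensional objects is an iterated extension of the complexes $\Ext^i(\Delta(\ld),Y)\otimes\nabla(\ld)[-i]$. Objects of weight less than $p$ are semisimple.
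\item[(P2)] For a partition $\mu$ with $j$ parts, $S^{\mu_1}\otimes\dots\otimes S^{\mu_j}$ contains $\nabla(\mu)$. The quotient is filtered by modules $\nabla(\ld)$ with $\ld$ strictly dominating $\mu$; in particular $\ell(\ld)\le j$.
\item[(P3)] The Koszul and de Rham complexes give exact sequences
\begin{gather*}
0\to\Lambda^e\to\Lambda^{e-1}\otimes W\to\nabla(2,1^{e-2})\to0,\\
0\to W^{(1)}\to\nabla(p)\to\nabla(p-1,1)\to\dots\to\nabla(1^p)\to0 .
\end{gather*}
\end{enumerate}

\subsection{Frobenius kernels}\label{sec:frob}
Let $\bV$ be the additive group scheme with coordinate ring $S=S(W)$. Its $c$-th Frobenius kernel $\bV_c$ has coordinate ring $O_c=S/(w^{p^c}:w\in W)$, and $\bV_c/\bV_1=\bV_{c-1}^{(1)}$. A \emph{module} over one of these groups will always mean a comodule in $\cP_s$. We write $C(\bV_c,M)$ for the normalized Hochschild complex, with terms $M\otimes(O_c^+)^{\otimes b}$, and similarly for $\bV$. The polynomials of degree at most $m$ form a submodule $S^{\le m}$ of $S$. Put
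\[
K_c(m)=C(\bV_c,S^{\le m}),\qquad A_c=K_c(0),\qquad A=C(\bV,\F).
\]
By \cite[I.4.27]{Ja03},
\begin{equation}\label{eq:H}
H^b(A_1)=\bigoplus_{u+2v=b}\Lambda^u\otimes (S^{v})^{(1)}\ \text{ if }p>2,\qquad H^b(A_1)=S^b\ \text{ if }p=2.
\end{equation}

For a $\bV_c$-module $M$, let $J(M)$ be the complex of $\bV_1$-invariants in the standard resolution $M\otimes O_c^{\otimes(\bullet+1)}$. It is a complex of cofree $\bV_c/\bV_1$-modules, and it is exact in $M$. Since $O_c$ is injective over $\bV_1$, in the derived category of $\cP_s$ we have
\begin{equation}\label{eq:J}
J(M)\simeq C(\bV_1,M),\qquad C(\bV_c,M)\simeq C(\bV_c/\bV_1,J(M)).
\end{equation}
The module $S$ is also injective over $\bV_1$. So the inclusion $S^{(1)}\to J(S)$ is a quasi-isomorphism of complexes of $\bV_c/\bV_1$-modules.

\section{The lower bound}

\subsection{Monomials}
We work in the bounded below derived category of $\cP_s$ or of $\cF_s$. An object is \emph{built from} a collection of objects if it is obtained from them by finitely many extensions and passages to direct summands. Shifts are not allowed. Triangulated functors preserve this relation. A complex is \emph{negligible} if it has no cohomology in degrees less than $r$.

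A \emph{monomial} of length $j\ge0$ is a tensor product of $j$ factors $(S^m)^{(c)}$, with varying $m\ge1$ and $c\ge0$. We call $m$ the \emph{size} of the factor. For $\sigma\ge0$, let $\cC_\sigma(R)$ be the class of objects built from negligible complexes and from the complexes
\[
T[-i],\qquad T\text{ a monomial of length $j$ with all sizes at most }R,\quad i\ge j+\sigma .
\]
These classes are preserved by twists and by the forgetful functor. Checking on generators gives
\begin{equation}\label{eq:tensor}
\cC_\sigma(R)\otimes\cC_\tau(R)\subset\cC_{\sigma+\tau}(R),\qquad T[-i]\otimes\cC_\sigma(R)\subset\cC_{\sigma+i-j}(R).
\end{equation}
In the second inclusion $T$ has length $j$ and sizes at most $R$, and we assume $i\ge0$ and $\sigma+i-j\ge0$.

\begin{lem}\label{lem:Delta}
Let $Y$ be a bounded complex of finite dimensional objects of $\cP_s$ of weight $e$. If $\Ext^i(\Delta(\ld),Y)=0$ whenever $i<\ell(\ld)+\sigma$, then $Y\in\cC_\sigma(e)$.
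\end{lem}
\begin{proof}
By (P1) it suffices to treat $\nabla(\ld)[-i]$ with $i\ge\ell(\ld)+\sigma$. By (P2) this complex is built from $(S^{\ld_1}\otimes S^{\ld_2}\otimes\cdots)[-i]$ and from complexes $\nabla(\mu)[-i-1]$ with $\mu$ strictly dominating $\ld$. Use descending induction on the dominance order.
\end{proof}

In particular $\Lambda^u[-u]\in\cC_0(r)$ for all $u$, the case $u\ge r$ being negligible. Likewise $(S^v)^{(1)}[-2v]\in\cC_1(r)$ for $v\ge1$. So $A_1\in\cC_0(r)$ by \eqref{eq:H}.

\begin{lem}\label{lem:filt}
Let $c\ge 1$, and let $Y$ be a complex of $\bV_c/\bV_1$-modules in nonnegative degrees, with finite dimensional cohomology in each degree.
\begin{enumerate}
\item[(a)] $C(\bV_c/\bV_1,Y)$ is built from a negligible complex and the complexes $Y\wt e\otimes A_{c-1}^{(1)}$.
\item[(b)] $A_c\in\cC_0(r)$.
\item[(c)] If $R\ge r$ and the underlying complex of $Y$ lies in $\cC_0(R)$, then so does $C(\bV_c/\bV_1,Y)$.
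\end{enumerate}
\end{lem}
\begin{proof}
The sums $Y\wt{\le e}$ of the components of weight at most $e$ are subcomplexes of modules, and the group acts trivially on the successive quotients. For large $e$ the quotient $Y/Y\wt{\le e}$ is negligible, and so is its Hochschild complex. This proves (a). Part (b) follows by induction on $c$, taking $Y=J(\F)$. Part (c) follows from (a) and (b).
\end{proof}

\subsection{Two cancellations}
The complex $K_c(m)$ is built from the complexes $S^l\otimes A_c$ with $l\le m$. For $l>0$ these may have one factor too many to lie in $\cC_0$. The next two lemmas dispose of this factor.

\begin{lem}\label{lem:gain}
If $e\ge p$, then $A_1\wt e\in\cC_1(r)$.
\end{lem}
\begin{proof}
For $p=2$ we have $A_1\wt e\simeq S^e[-e]$, and the claim is clear. Let $p$ be odd. By \eqref{eq:H}, the top cohomology of $A_1\wt e$ is $\Lambda^e$ in degree $e$. All other summands have $v\ge1$, so the truncation $\tau_{<e}A_1\wt e$ lies in $\cC_1(r)$. We may therefore assume $e\le s$ and $e<r$.

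Suppose first that $e=p$. There is a triangle
\[
W^{(1)}[-2]\to A_1\wt p\to\Lambda^p[-p].
\]
By (P3), $\Ext^i(\Delta(\ld),W^{(1)})=0$ unless $i=\ell(\ld)-1$. Hence $\Ext^i(\Delta(\ld),A_1\wt p)=0$ for $i\le\ell(\ld)$, with the possible exception of $\Ext^p(\Lambda^p,A_1\wt p)$. The latter group embeds in $\Hom(\Lambda^p,\Lambda^p)$ by passage to top cohomology.

There is also an exact sequence of complexes
\[
0\to W^{(1)}[-1]\to A\wt p\to A_1\wt p\to0 .
\]
As $\Ext^p(\Lambda^p,W^{(1)})=0$, the exceptional group is a quotient of $\Ext^p(\Lambda^p,A\wt p)$. By (P1) and (P2), this is $\Hom(\Lambda^p,W^{\otimes p})$, which is spanned by antisymmetrization. The composite $\Lambda^p\to W^{\otimes p}\to\Lambda^p$ is $p!=0$. So the exceptional group vanishes too, and Lemma~\ref{lem:Delta} applies.

Now let $e>p$. Addition on $\bV_1$ and the K\"unneth isomorphism give a morphism $A_1\to A_1\otimes A_1$. Consider its component
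\[
A_1\wt e\to Y=A_1\wt{e-1}\otimes W[-1].
\]
By induction $Y\in\cC_1(r)$. On $H^e$ this morphism is the injection in (P3). Its fibre is therefore built from $\tau_{<e}A_1\wt e$, from $(\tau_{<e}Y)[-1]$ and from $\nabla(2,1^{e-2})[-e-1]$. All three lie in $\cC_1(r)$, and hence so does $A_1\wt e$.
\end{proof}

\begin{lem}\label{lem:merge}
Let $B=C(\bV,S^{\le t}/\F)$. If $e>st$, then $B\wt e\in\cC_0(e)$.
\end{lem}
\begin{proof}
The complex $B[-1]$ is isomorphic to the subcomplex of $A$ spanned by the products $S^{e_1}\otimes\dots\otimes S^{e_b}$ with $b\ge1$ and $e_1\le t$. Let $\ld$ be a partition of $e$ with $\ell\le s$ parts. By (P1) and (P2), the groups $\Ext^*(\Delta(\ld),B[-1])$ are computed by the complex $\Hom(\Delta(\ld),B[-1])$, which is zero in degrees less than $\ell$. By Lemma~\ref{lem:Delta} it suffices to show that this complex has no nonzero cocycle of degree $\ell$.

Let $F(v_1,\dots,v_\ell)$ be a polynomial in the image of such a cocycle, and put
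\[
g(u_0,\dots,u_\ell)=F(u_1-u_0,\,u_2-u_1,\dots,u_\ell-u_{\ell-1}).
\]
Then $g$ has degree at most $t$ in $u_0$, and
\begin{equation}\label{eq:cocycle}
\sum_{i=0}^{\ell+1}(-1)^ig(u_0,\dots,\widehat{u_i},\dots,u_{\ell+1})=0 .
\end{equation}
If two arguments of $g$ are set equal, then by translation invariance we obtain a polynomial in $\ell-1$ vectors. This operation is $\mathrm{GL}_s$-equivariant, and $\Hom(\Delta(\ld),S^{\otimes(\ell-1)})=0$. Hence $g$ vanishes whenever two of its arguments agree.

Apply \eqref{eq:cocycle} to $(u_0,\dots,u_i,u_{i+1},u_i,u_{i+2},\dots,u_\ell)$. Only two terms survive, and they show that $g$ changes sign when $u_i$ and $u_{i+1}$ are exchanged. So $g$ has degree at most $t$ in every argument. The polynomial $g(0,u_1,\dots,u_\ell)$ then has total degree at most $\ell t<e$. It is homogeneous of degree $e$, so it is zero, and thus $F=0$.
\end{proof}

\subsection{Removing a factor}

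\begin{lem}\label{lem:deg}
The complex $D(S^m)$ is built from a negligible complex and the complexes $K_f(m)\wt e$.
\end{lem}
\begin{proof}
The $V$-module $S^m(W\oplus\F)$ is $S^{\le m}$, with $V$ acting by translations. The Hopf algebra of functions on the finite group $V$ is $S/(w^q-w:w\in W)$. It is filtered by polynomial degree, with associated graded Hopf algebra $O_f$. The filtration of $D(S^m)$ by total polynomial degree is functorial in $W$ and finite in each cohomological degree. Its associated graded complex is $K_f(m)$.
\end{proof}

\begin{lem}\label{lem:rec}
Let $c\ge1$ and $R\ge\max(r,m+p-1)$. Then $K_c(m)$ is built from $K_{c-1}(\lceil m/p\rceil)^{(1)}$ and objects of $\cC_0(R)$.
\end{lem}
\begin{proof}
Put $h=m+p-1$, so that $\lfloor h/p\rfloor=\lceil m/p\rceil$, and put $Y=J(S^{\le m})$. By \S\ref{sec:frob} there are triangles of complexes of $\bV_c/\bV_1$-modules
\begin{gather*}
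Y\wt{\le h}\to Y\to Y/Y\wt{\le h},\\
J(S/S^{\le m})\wt{\le h}[-1]\to Y\wt{\le h}\to\big(S^{\le\lceil m/p\rceil}\big)^{(1)} .
\end{gather*}
The underlying complex of $Y/Y\wt{\le h}$ is built from a negligible complex and complexes $S^l\otimes A_1\wt e$ with $l\le m$ and $e\ge p$. It lies in $\cC_0(R)$ by Lemma~\ref{lem:gain} and \eqref{eq:tensor}. The first term of the second triangle is built from complexes $S^l[-1]\otimes A_1\wt e$ with $l\le h$, so it also lies in $\cC_0(R)$. Now apply $C(\bV_c/\bV_1,-)$, and use \eqref{eq:J} and Lemma~\ref{lem:filt}(c).
\end{proof}

\begin{prop}\label{prop:large}
Write $f=a+c$ with $a,c\ge0$, and put $P=p^c$. Assume $r<P$ and $r\lceil m/p^a\rceil<P$. Then $D(S^m)\in\cC_0(R)$ for $R=\max(P,m+p-1)$.
\end{prop}
\begin{proof}
Put $t=\lceil m/p^a\rceil$. By Lemma~\ref{lem:deg} and $a$ applications of Lemma~\ref{lem:rec}, it suffices to show that $K_c(t)\in\cC_0(R)$. For $t=0$ this is Lemma~\ref{lem:filt}(b), so assume $1\le t<P$.

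After $c$ further applications of Lemma~\ref{lem:rec}, we see that $K_c(t)$ is built from objects of $\cC_0(R)$ and from $K_0(1)^{(c)}=\F\oplus W^{(c)}$. Since $W^{(c)}$ has weight $P$, the sum of the components of $K_c(t)$ of weight different from $P$ lies in $\cC_0(R)$.

In weight $P$ there is an exact sequence
\[
0\to A_c\wt P\to K_c(t)\wt P\to C(\bV_c,S^{\le t}/\F)\wt P\to0 .
\]
The first term lies in $\cC_0(r)$. The weights of $S^{\le t}/\F$ are positive, and $O_c$ agrees with $S$ in weights less than $P$. So the last term equals $C(\bV,S^{\le t}/\F)\wt P$. It lies in $\cC_0(P)$ by Lemma~\ref{lem:merge}, because $st\le rt<P$.
\end{proof}

When $r\le p$ the sizes can be controlled more closely. For $0\le m<r$, let $\cE(m)$ be the class of objects built from complexes of two kinds: those with no cohomology in degrees less than $r-m$, and the complexes $T[-b]$ with $T$ a monomial of length at most $b$ and sizes at most $m+b$.

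\begin{prop}\label{prop:small}
If $0\le m<r\le p$, then $D(S^m)\in\cE(m)$.
\end{prop}
\begin{proof}
We have $\cE(m)\otimes\cE(0)\subset\cE(m)$. By Lemma~\ref{lem:deg}, Lemma~\ref{lem:filt}(a) and induction on the height of the Frobenius kernel, it suffices to show that $Y=K_1(m)\wt e$ lies in $\cE(m)$ for all $e$ and all $m<r$. The case $e=0$ is trivial. In general $Y$ is built from the complexes $S^l\otimes A_1\wt{e-l}$ with $l\le m$.

Let $0<e<p$. By \eqref{eq:H}, $Y$ has no cohomology below degree $b=e-m$. Since $C(\bV_1,S)\wt e$ is acyclic, we also have $Y\simeq C(\bV_1,S/S^{\le m})\wt e[-1]$. This is built from the objects $S^l\otimes\Lambda^{e-l}$ with $m<l\le e$, placed in degree $e-l+1$. So $Y$ is acyclic if $b\le0$. Otherwise its cohomology is concentrated in degree $b$ and is a subquotient of $S^{m+1}\otimes\Lambda^{b-1}$. By semisimplicity it is a summand of $S^{m+1}\otimes W^{\otimes(b-1)}$.

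Let $e\ge p$. For $p=2$ all cohomology of $Y$ lies in degrees at least $p-m\ge r-m$. For odd $p$, the complex $Y$ is built from the objects $S^l\otimes\Lambda^u\otimes(S^v)^{(1)}$ in degree $u+2v$, where $l\le m$ and $l+u+pv=e$. If $v=0$ or $u\ge p$, this degree is at least $p-m$. Otherwise $\Lambda^u$ is a summand of $W^{\otimes u}$. We then obtain a summand of a monomial of length at most $u+2\le u+2v$, with sizes at most $\max(m,v)$.
\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{thm:van}
Assume that $q\ge4p(n-1)^2$ or that $n\le p+1$. Then $H^d_\circ(U)=0$ for $d<n-1$, and $X_n(\F_q)$ is Cohen--Macaulay over $\F_p$.
\end{thm}
\begin{proof}
Both hypotheses are inherited by smaller $n$. By \eqref{eq:CM} and Lemmas~\ref{lem:crit} and~\ref{lem:row}, it suffices to prove that $\Phi_r$ is negligible.

Let $T=(S^m)^{(c')}\otimes T'$ be a monomial of length $j\ge1$. Filtering each factor of $T'(W\oplus\F)$ by its degree in $W$, we obtain a functorial filtration with trivial action of $V$ on the quotients. Hence
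\begin{equation}\label{eq:peel}
DT\ \text{ is built from complexes }\ D(S^m)^{(c')}\otimes T'',
\end{equation}
where each $T''$ is a monomial of length at most $j-1$, with sizes bounded by those of $T'$. Note also that $D$ preserves negligible complexes, and that the exact functor $\Phi\mapsto\overline\Phi$ kills the monomial of length zero and fixes all other monomials.

Suppose first that $q\ge4pr^2$. Put $c=\lfloor f/2\rfloor$, $a=f-c$ and
\[
P=p^c,\qquad R_k=P+k(p-1),\qquad t=\lceil R_r/p^a\rceil .
\]
If $f$ is odd, then $P\ge2r$ and $R_r\le pP=p^a$, so $t=1$. If $f$ is even, then $P\ge2r\sqrt p$ and $t<2+\frac12\sqrt p\le2\sqrt p$. In both cases $rt<P$. Thus Proposition~\ref{prop:large} applies to every $m\le R_r$.

We claim that, for $1\le k\le r$, the complex $\Phi_k$ is built from negligible complexes and complexes $T[-i]$ such that
\begin{equation}\label{eq:ind}
T\text{ is a monomial of length } j\ge1,\qquad i\ge j+k-1,
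\end{equation}
and all sizes are at most $R_k$. For $k=1$ this is Proposition~\ref{prop:large} with $m=0$. The inductive step follows from \eqref{eq:peel}, Proposition~\ref{prop:large} and \eqref{eq:tensor}. For $k=r$, condition \eqref{eq:ind} forces $i\ge r$. So $\Phi_r$ is negligible.

Suppose next that $r\le p$. We prove the same claim, with the sizes in $T[-i]$ now bounded by $i$. For $k=1$ use Proposition~\ref{prop:small} with $m=0$. In the inductive step we may assume $i<r$, so that $m\le i<r$ in \eqref{eq:peel}. By Proposition~\ref{prop:small}, $(DT)[-i]$ is built from negligible complexes and from monomials in degrees $i+b$, of length at most $j-1+b$ and sizes at most $i+b$. This gives the claim for $k+1$. Again $\Phi_r$ is negligible.
\end{proof}

By the universal coefficient theorem we obtain the following.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:van}, the groups $\widetilde H_i(X_n(\F_q);\mathbb Z)$ with $i<n-2$ are finite of order prime to $p$.
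\end{cor}

\section{The upper bound}

\subsection{Apartments}
In this section $L$ is an infinite field of characteristic $p$, and chains have coefficients in $\F_p$. A top dimensional chain of $X_n(L)$ is a combination of \emph{chambers} $E_1\subset\dots\subset E_{n-1}$. It is a cycle if and only if, for each face of codimension one, the coefficients of the chambers containing that face add up to zero.

Let $u_1,\dots,u_n$ be a basis of $L^n$. For $Z\subset\{1,\dots,n\}$, let $E_Z$ be the span of the $u_i$ with $i\in Z$, and let $d_Z$ be the minor of these vectors on the first $|Z|$ coordinates. Write $d=\det(u_1,\dots,u_n)$. The basis is \emph{generic} if all $d_Z$ are nonzero. Its \emph{apartment} is the cycle
\[
\sum_{w\in\mathfrak S_n}\operatorname{sgn}(w)\,\big(E_{\{w(1)\}}\subset E_{\{w(1),w(2)\}}\subset\cdots\big)
\]
in the building of $L^n$. It lies in $X_n(L)$ when the basis is generic. The following is a variant of the familiar generation of the Steinberg module by apartments.

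\begin{lem}\label{lem:apt}
Every top dimensional cycle of $X_n(L)$ is a linear combination of apartments of generic bases.
\end{lem}
\begin{proof}
Let $y=\sum y_\gamma\gamma$ be such a cycle. Choose a vector $g(E)\in E$ for each vertex $E$ in its support, and also for $E=E_n=L^n$. We can arrange that $g(E_1),\dots,g(E_n)$ is a generic basis for every chamber $\gamma=(E_i)$ in the support. Indeed, the minor indexed by $i_1<\dots<i_k$ is a nonzero polynomial in these choices, since one may take $g(E_{i_l})\in E_l\setminus E_{l-1}$.

Let $\gamma_w$ be the chamber indexed by $w$ in the apartment of this basis. Then $\gamma_1=\gamma$. If $w\ne1$, let $k$ be the largest index moved by $w$, and put $i=w(k)<k$. The members of $\gamma_w$ of dimension less than $k$ do not involve $g(E_i)$, and the others are $E_k,E_{k+1},\dots$. So $\gamma_w$ depends only on the face of $\gamma$ that omits $E_i$, and therefore $\sum y_\gamma\gamma_w=0$. It follows that $y=\sum_\gamma y_\gamma\sum_w\operatorname{sgn}(w)\gamma_w$.
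\end{proof}

\subsection{Volume formulas}
A transversal subspace $E_i$ of dimension $i$ contains a unique vector whose first $i$ coordinates are $(0,\dots,0,1)$. For $i<n$ let $x_i$ be the next coordinate of this vector. We regard $x_1,\dots,x_{n-1}$ as functions on chambers, and we extend functions on chambers linearly to chains. On $E_Z$ we have $x_i=d'_Z/d_Z$, where $i=|Z|$ and $d'_Z$ is the minor on the coordinates $1,\dots,i-1,i+1$.

The next lemma is Lawrence's formula \cite{La91} for a simplex, together with its dual.

\begin{lem}\label{lem:vol}
Let $\Sigma$ be the apartment of a generic basis of $L^{k+1}$, let $I=\{1,\dots,k+1\}$, and let $0\le i\le k$. The values
\[
\big(x_1^{i}\,x_2^{k-1}x_3^{k-2}\cdots x_k\big)(\Sigma)\quad\text{and}\quad\big(x_1x_2^2\cdots x_{k-1}^{k-1}\,x_k^{i}\big)(\Sigma)
\]
are zero if $i<k$. If $i=k$, they are respectively
\[
\pm\frac{d}{\prod_{\alpha\in I}d_{\{\alpha\}}}\quad\text{and}\quad\pm\frac{d^{\,k}}{\prod_{\alpha\in I}d_{I\setminus\{\alpha\}}},
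\]
with signs depending only on $k$.
\end{lem}
\begin{proof}
We prove the first formula by induction, the case $k=0$ being trivial. Both sides are unchanged by rescaling the basis vectors, so assume $u_\alpha=(1,h_\alpha,\dots)$. The chambers with $E_1=Lu_\alpha$ form $(-1)^{\alpha-1}$ times the apartment of the basis $(u_\beta-u_\alpha)_{\beta\ne\alpha}$ of $L^{k+1}/E_1=L^k$. This basis is generic and has determinant $(-1)^{\alpha-1}d$, and the function $x_{l+1}$ becomes $x_l$ on the quotient. By induction the value in question is
\[
\pm d\sum_{\alpha}\frac{h_\alpha^{\,i}}{\prod_{\beta\ne\alpha}(h_\alpha-h_\beta)} .
\]
By Lagrange interpolation the sum is $0$ for $i<k$ and $1$ for $i=k$.

For the second formula, pass to orthogonal complements for the form $\sum_l v_lv'_{k+2-l}$. This preserves transversality, replaces $x_l$ by $-x_{k+1-l}$, and replaces the basis by its dual basis. The dual basis has determinant $\pm1/d$, and its vectors have first coordinates $\pm d_{I\setminus\{\alpha\}}/d$.
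\end{proof}

\subsection{A nontrivial cycle}

\begin{thm}\label{thm:nonvan}
Let $f=a+b$ with $0\le a\le b$, and let $n=p^a+p^b+1$. Then $\widetilde H_{n-3}(X_n(\F_q);\F_p)\ne0$. In particular $X_n(\F_q)$ is not spherical.
\end{thm}
\begin{proof}
Put $m=p^a$ and $j=p^b$. Then $mj=q$, $m+1\le q$ and $j\le q$. For $e\in\{1,q\}$ define
\[
\omega_e=\big(x_1x_2^2\cdots x_m^m\big)\,x_{m+1}^{\,e}\,\big(x_{m+2}^{j-1}x_{m+3}^{j-2}\cdots x_{m+j}\big)^m .
\]
These two functions agree on $X_n(\F_q)$. We claim that each of them vanishes on all top dimensional cycles of $X_n(L)$.

For $\omega_1$, fix the members of a chamber of dimension at least $m+2$. The corresponding part of a cycle is a cycle of $X_{m+2}(L)$. It is killed by $x_1x_2^2\cdots x_m^mx_{m+1}$, by Lemmas~\ref{lem:apt} and~\ref{lem:vol}. For $\omega_q$, write
\[
\omega_q=\big(x_1x_2^2\cdots x_{m-1}^{m-1}\big)\big(x_m\,x_{m+1}^{j}x_{m+2}^{j-1}\cdots x_{m+j}\big)^m
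\]
and fix the members of dimension at most $m-1$. We obtain a cycle of $X_{j+2}(L)$. By the same lemmas it is killed by the monomial in the second pair of parentheses. It is then killed by the $m$-th power of that monomial, since $m$ is a power of $p$ and the coefficients lie in $\F_p$. This proves the claim.

Next we construct a basis over $L=\overline\F_q$ with exactly one vanishing minor. Let $I=\{1,\dots,m+1\}$ and $I'=\{m+2,\dots,n\}$. Choose distinct $\tau_\alpha\in\F_q$ for $\alpha\in I$, and distinct $\theta_\beta\in\F_q$ for $\beta\in I'$. In terms of the standard basis $\mathbf e_1,\dots,\mathbf e_n$, put
\[
u_\alpha=\sum_{l=1}^{m}\tau_\alpha^{l-1}\mathbf e_l+\tau_\alpha^m\mathbf e_{m+2},\qquad
u_\beta=z_\beta+\mathbf e_{m+1}+\sum_{l=1}^{j-1}\theta_\beta^{\,l}\,\mathbf e_{m+2+l}.
\]
Here the vectors $z_\beta$ lie in $E_I=\langle \mathbf e_1,\dots,\mathbf e_m,\mathbf e_{m+2}\rangle$ and are still to be chosen. We have $d_I=0$ and $d'_I\ne0$. If $Z\subsetneq I$ or $Z\supsetneq I$, then $E_Z$ is defined over $\F_q$, and $d_Z\ne0$ by Vandermonde's formula.

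For every other $Z\neq I$, the minor $d_Z$ is a nonzero polynomial in the $z_\beta$, as the following choices show.
\begin{itemize}
\item If $|Z|\le m$, take the $z_\beta$ with $\beta\in Z\cap I'$ to be distinct vectors $u_\alpha$ with $\alpha\in I\setminus Z$.
\item If $|Z|=m+1$, do the same, except that one of these $z_\beta$ is taken to be zero.
\item If $|Z|\ge m+2$, take $|I\setminus Z|$ of these $z_\beta$ to be the vectors $\xi u_\alpha$ with $\alpha\in I\setminus Z$, and the others to be zero. The coefficient of $\xi^{|I\setminus Z|}$ in $d_Z$ is $\pm d_{Z'}$ for some $Z'\supsetneq I$.
\end{itemize}
Since $L$ is infinite, we can choose the $z_\beta$ so that $d_Z\ne0$ for all $Z\ne I$.

Write the apartment of this basis as $\Sigma'+\Sigma''$, where $\Sigma'$ consists of the chambers containing $E_I$. Then $\Sigma''$ is a chain of $X_n(L)$. Its boundary $\zeta=-\partial\Sigma'$ is supported on the link of $E_I$ in the apartment, so $\zeta$ is an $(n-3)$-cycle of $X_n(\F_q)$. Suppose that $\zeta=\partial y$ for a chain $y$ of $X_n(\F_q)$. Then $\Sigma''-y$ is a cycle, and the claim gives
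\begin{equation}\label{eq:contra}
\omega_1(\Sigma'')=\omega_1(y)=\omega_q(y)=\omega_q(\Sigma'').
\end{equation}

To compute these values, replace $u_1$ by $u_1+\varepsilon\mathbf e_{m+1}$, with $\varepsilon$ an indeterminate. Now $d_I$ has a simple zero at $\varepsilon=0$, while $d'_I$ and all other $d_Z$ are nonzero there. The new basis is generic over $L(\varepsilon)$. Write its apartment as $\Sigma'_\varepsilon+\Sigma''_\varepsilon$ as before. By the claim, and by Lemma~\ref{lem:vol} applied to $E_I$ and to the quotient by $E_I$,
\[
\omega_e(\Sigma''_\varepsilon)=-\omega_e(\Sigma'_\varepsilon)
=\pm\frac{d_I^{\,m}}{\prod_{\alpha\in I}d_{I\setminus\{\alpha\}}}\Big(\frac{d'_I}{d_I}\Big)^{e}\Big(\frac{d\,d_I^{\,j-1}}{\prod_{\beta\in I'}d_{I\cup\{\beta\}}}\Big)^{m}.
\]
Here we used that the leading minors in the quotient are $d_{I\cup Z}/d_I$. The left side specializes to $\omega_e(\Sigma'')$ at $\varepsilon=0$. The right side vanishes there to order exactly $m-e+m(j-1)=q-e$. Hence $\omega_1(\Sigma'')=0$ and $\omega_q(\Sigma'')\ne0$, contradicting \eqref{eq:contra}.
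\end{proof}

Combining \eqref{eq:CM} with Theorem~\ref{thm:van}, and with Theorem~\ref{thm:nonvan} for $a=\lfloor f/2\rfloor$, we obtain the result stated in the introduction.

\begin{cor}
The inequalities \eqref{eq:main} hold for every prime power $q=p^f$. In particular, $X_n(\F_p)$ is Cohen--Macaulay over $\F_p$ if and only if $n\le p+1$.
\end{cor}

\subsection{Examples}
\begin{exa}
Let $q=4$ and $n=5$. The two cochains are
\[
\omega_1=(x_1x_2^2x_3)\,x_4^2,\qquad\omega_4=x_1\,(x_2x_3^2x_4)^2,
\]
and $\zeta$ is the suspension of a hexagon. So $X_5(\F_4)$ is not spherical. Together with \cite{AA93} this gives $\nu(4)=4$.
\end{exa}

\begin{exa}
Let $q=2^{21}$. The bound of \cite{AA93} covers $n\le23$. Our theorems give $513\le\nu(q)\le3072$.
\end{exa}

\begin{rmk}
The bound $\nu(q)\le p^{\lfloor f/2\rfloor}+p^{\lceil f/2\rceil}$ is an equality when $q$ is prime and when $q=4$. We do not know whether it is an equality for all $q$. Nor do we know whether $X_n(\F_q)$ is spherical throughout the range of Theorem~\ref{thm:van}. The proof of Lemma~\ref{lem:crit} uses that $U$ is a $p$-group, so it does not detect torsion prime to $p$.
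\end{rmk}

\end{document}
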